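# Analyticity is the exact regularity threshold for the homogeneous Landau equation with hard potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the spatially homogeneous Landau equation with hard potentials propagates the Gevrey class $G^\sigma$ if and only if $\sigma\ge1$. For $\sigma\ge1$ the propagation is uniform on $[0,\infty)$. For $\sigma<1$ it fails for every non-Maxwellian solution. More precisely, the radius of analyticity of such a solution stays bounded as $t\to\infty$, and the times at which the solution is entire form a bounded set of logarithmic capacity zero. No smallness or symmetry is assumed.

## 1. Introduction

Fix $\gamma\in(0,1]$. On $\mathbb R^3$ let
$$a(z)=|z|^\gamma(|z|^2I-z\otimes z),\qquad b(z)=-2|z|^\gamma z,\qquad c(z)=-2(\gamma+3)|z|^\gamma .$$
The Landau equation is $\partial_tf=Q(f,f)$, where
$$Q(g,h)=(a*g):\nabla^2h-(c*g)h=\operatorname{div}\big((a*g)\nabla h-(b*g)h\big).$$
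A *solution* is a nonnegative, nonzero $f\in C^\infty((0,\infty);\mathcal S(\mathbb R^3))$ that satisfies this equation and
$$\sup_{t\ge\delta}\|\langle v\rangle^kf(t)\|_{H^m}<\infty\qquad\text{for all }\delta>0,\ k,m\ge0. \tag{1.1}$$
Its initial datum is its weak limit as $t\to0$. Desvillettes and Villani [5] constructed such solutions for all data in $L^1_{2+\epsilon}$ with finite entropy. Fournier and Heydecker [7] extended the regularity theory to all nondegenerate weak solutions of finite energy.

We normalize $\int f\,(1,v,|v|^2)\,dv=(1,0,3)$, so that the equilibrium is $M=(2\pi)^{-3/2}e^{-|v|^2/2}$. For $\sigma>0$, we write $h\in G^\sigma$ if $\|\partial^\alpha h\|_{L^2}\le C^{|\alpha|+1}(|\alpha|!)^\sigma$ for all $\alpha$. When $\sigma<1$, such functions are entire and are called ultra-analytic.

### Previous results

- Chen, Li and Xu [3] proved that $G^\sigma$ is propagated on bounded time intervals when $\sigma>1$.
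- The same authors [4] then proved analytic smoothing: $\|e^{c\sqrt{-\Delta}}f(t)\|_{L^2}\le C(1+t)$ for $t\ge t_0>0$. Analyticity for general weak solutions, and the creation of some Gaussian moment, are proved in [7].
- Near equilibrium, analytic Gelfand–Shilov smoothing [10] and analyticity in time [14] are known.
- For Maxwellian molecules ($\gamma=0$), Morimoto and Xu [11] proved that solutions enter $G^{1/2}$ immediately, as for the heat equation.

Analyticity is suggested in [4] as the natural class for $\gamma>0$, because $a$ is singular at the origin. This singularity is not by itself an obstruction: $a*M$ is entire, and $M$ is a solution in $G^{1/2}$. To my knowledge, it was not known whether ultra-analytic regularity is propagated or created when $\gamma>0$.

### New results

**Theorem 1 (exact range of propagation).** *Let $f$ be a solution with datum $f_0\in G^\sigma$. Assume, as in [3], that $f\in L^\infty_{\rm loc}([0,\infty);H^m)$ for all $m$.*

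*(a) If $\sigma\ge1$, there is $C$ such that $\sup_{t\ge0}\|\partial^\alpha f(t)\|_{L^2}\le C^{|\alpha|+1}(|\alpha|!)^\sigma$ for all $\alpha$.*

*(b) If $\sigma<1$ and $f_0\ne M$, then $f(t)\notin\bigcup_{\sigma'<1}G^{\sigma'}$ for every $t>0$ outside a bounded set of Hausdorff dimension zero.*

Part (a) refines the energy method of [3, 4]. Part (b) follows from our main result, Theorem 2. To state it we use the Lie balls
$$\mathbb B_R=\{x+iy\in\mathbb C^3:\ |x|^2+|y|^2+2|x\times y|<R^2\},$$
which are the balls of a norm on $\mathbb C^3$. Let $\rho(h)$ be the supremum of those $R$ for which the restriction of $h$ to $\{|v|<R\}$ extends holomorphically to $\mathbb B_R$. Thus $h$ is entire if and only if $\rho(h)=\infty$. Set
$$H=L^2(M^{-1}dv),\qquad L=Q(M,\cdot)+Q(\cdot,M).$$

**Theorem 2 (rigidity).** *Let $f\not\equiv M$ be any solution. There are $\lambda>0$ and $\varphi\ne0$ with $L\varphi=-\lambda\varphi$ such that $e^{\lambda t}(f(t)-M)\to\varphi$ in $H$, and*
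$$0<\liminf_{t\to\infty}\rho(f(t))\le\limsup_{t\to\infty}\rho(f(t))\le\rho(\varphi)<\infty .$$
*The set of $t>0$ for which $f(t)$ is entire is bounded and polar, that is, of logarithmic capacity zero.*

Polar sets have Hausdorff dimension zero, so Theorem 2 implies Theorem 1(b). For example, an anisotropic Gaussian datum, or a mixture of two distinct Maxwellians, gives a solution that is non-entire at almost every positive time. Also, for every non-Maxwellian solution there are $c,C>0$ such that, for all large $t$,
$$e^{c|\xi|}\hat f(t)\in L^2,\qquad e^{C|\xi|}\hat f(t)\notin L^2 .$$
I do not know whether the exceptional set of times can be nonempty.

**Plan.** Section 2 proves Theorem 1(a). Section 3 finds $\varphi$. Section 4 shows that holomorphy of $f(t)$ at large times passes to $\varphi$, without assuming any bound on the holomorphic extensions. Section 5 shows that $\varphi$ is never entire, and Section 6 concludes.

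We use two published facts about solutions.

- **(F1)** [5, Proposition 4] We have $a*f\ge K\langle v\rangle^\gamma I$, where $K>0$ depends only on $\gamma$, the mass, the energy and an upper bound for the entropy.
- **(F2)** [2] We have $\|f(t)-M\|_{L^1}\le Ce^{-ct}$ for some $C,c>0$.

## 2. Propagation for $\sigma\ge1$

We treat two cases together.

- **(A)** The hypotheses of Theorem 1(a) hold, the time interval is $[t_0,t_1]=[0,2]$, and $\chi=1$.
- **(B)** The solution is arbitrary, $\sigma=1$, $0<\delta\le1$, $t_0\ge\delta$, $t_1=t_0+\delta$, and $\chi(t)=t-t_0$. Constants will not depend on $t_0$.

Fix $\partial=\partial_{v_i}$ and put
$$x_n=\|\partial^nf\|_{L^2},\qquad y_n=\|\langle v\rangle^{\gamma/2}\nabla\partial^nf\|_{L^2},\qquad y_{-1}=\|\langle v\rangle^{\gamma/2}f\|_{L^2}.$$
In both cases $x_0$, $y_{-1}$ and the entropy are bounded above. In case (A), the Sobolev and energy bounds give $f(t)\to f_0$ in every $H^m$ as $t\to0$.

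We have $|\partial(b*f)|\le C\langle v\rangle^\gamma$ and
$$|\partial^j(a*f)|+|\partial^j(b*f)|\le C\langle v\rangle^\gamma(1+x_{j-2}),\qquad j\ge2, \tag{2.1}$$
with $C$ independent of $j$. Indeed, $\partial^2a$, $\partial^3a$ and $\partial^2b$ are $O(|z|^\gamma+|z|^{\gamma-1})$, which settles these cases. In the remaining cases, the Fourier transform of the differentiated kernel is a function bounded by $C|\xi_i|^j|\xi|^{-3-q}$, where $q=\gamma+2$ for $a$ and $q=\gamma+1$ for $b$. This is uniformly integrable on $|\xi|\le1$. On $|\xi|\ge1$ it is at most $C|\xi_i|^{j-2}|\xi|^{-2-\gamma}$. The bound $|\hat f|\le1$ and Cauchy–Schwarz give (2.1).

Differentiate the divergence form of the equation $n$ times and pair with $\partial^nf$. The term containing $\partial(a*f)$ is
$$-n\int\partial(a*f)\nabla\partial^{n-1}f\cdot\nabla\partial^nf=\frac n2\int\partial^2(a*f)\nabla\partial^{n-1}f\cdot\nabla\partial^{n-1}f .$$
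The term containing the undifferentiated $b*f$ equals $-\frac12\int(c*f)(\partial^nf)^2$. By (F1) and (2.1),
$$\tfrac12(x_n^2)'+Ky_n^2\le C(n+1)y_{n-1}^2+Cny_{n-2}y_n+C\sum_{j=2}^n\binom nj(1+x_{j-2})(y_{n-j}+y_{n-j-1})y_n .$$
Let
$$N_n=1+\sup_t\chi^nx_n+\|\chi^ny_n\|_{L^2_t}+\|\chi^ny_{n-1}\|_{L^2_t}.$$
The case $n=0$ bounds $N_0$. For $n\ge1$, multiply by $\chi^{2n}$, use $x_n\le y_{n-1}$ and Young's inequality, and integrate:
$$N_n\le C\Big(\chi(t_0)x_n(t_0)+nN_{n-1}+\sum_{j=2}^n\binom njN_{j-2}N_{n-j}\Big).$$
For $\sigma\ge1$ we have $\binom nj((j-2)!(n-j)!)^\sigma\le (n!)^\sigma/(j(j-1))$. Induction therefore gives $N_n\le N_0C_1^n(n!)^\sigma$ for large $C_1$. Mixed derivatives are controlled by $|\xi^\alpha|\le\sum_i|\xi_i|^{|\alpha|}$.

Case (B) gives, for every solution,
$$\sup_{t\ge2\delta}\|\partial^\alpha f(t)\|_{L^2}\le C_\delta^{|\alpha|+1}|\alpha|!\,. \tag{2.2}$$
Together with case (A), this proves Theorem 1(a). ∎

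## 3. Estimates for real velocities

From now on $g=f-M$, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $H$. We first sharpen the creation of Gaussian moments in [7]. What matters is that $1/3>1/4$, so that $f(t)\in H$ for all $t>0$.

**Lemma 3.** *For $\kappa<1/3$, $\delta>0$ and each $\alpha$, there are $C,c>0$ such that $|\partial^\alpha g(t,v)|\le Ce^{-ct-\kappa|v|^2}$ for $t\ge2\delta$.*

*Proof.* Write $\bar a=a*f$ and $\bar b=b*f$. Uniformly for $t\ge\delta$, as $|v|\to\infty$,
$$\operatorname{tr}\bar a+2\bar b\cdot v=2\int|v-w|^\gamma(|w|^2-|v|^2)f(w)\,dw=-(2+o(1))|v|^{\gamma+2},$$
$$0\le v\cdot\bar av=\int|v-w|^\gamma|v\times w|^2f(w)\,dw\le(3+o(1))|v|^{\gamma+2}. \tag{3.1}$$
Let $\Phi$ be a Taylor polynomial of $\exp$ at $0$, so that $0\le\Phi''\le\Phi'\le\Phi$ on $[0,\infty)$. If $0\le k(s)\le\kappa<1/3$, then for some $\epsilon>0$
$$\frac d{ds}\int f\,\Phi(k|v|^2)\le\int f\,\Phi'(k|v|^2)\big(k'|v|^2+Ck-\epsilon k|v|^{\gamma+2}\big).$$
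On $[t-\delta,t]$ choose $k(s)=\kappa((s-t+\delta)/\delta)^{1+2/\gamma}$. The last factor is then at most $C+C(k')^{1+2/\gamma}k^{-2/\gamma}\le C$. Apply Gronwall's lemma and let the degree of $\Phi$ tend to infinity. This gives $\sup_{t\ge2\delta}\int fe^{\kappa|v|^2}<\infty$.

By (F2) and Hölder's inequality, $\int|g|e^{\kappa|v|^2}$ decays exponentially for every $\kappa<1/3$. Finally, (1.1) and interpolation on unit balls give $|\partial^\alpha g(v)|\le C_\epsilon\|g\|_{L^1(B(v,1))}^{1-\epsilon}$ for every $\epsilon\in(0,1)$. ∎

### The functional setting

Following [8], let $V\subset H$ have the norm
$$\|h\|_V^2=\int\langle v\rangle^\gamma\big(|\nabla p|^2+|v\times\nabla p|^2+\langle v\rangle^2|p|^2\big),\qquad p=M^{-1/2}h .$$
The inclusion $V\subset H$ is compact. The operators $\nabla$ and $\Omega=v\times\nabla$ are bounded from $V$ to $H$. For $F=M$ or $F=f(t)$, locally uniformly in $t>0$, we have
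$$\|Q(h_1,h_2)\|_{V'}\le C\|h_1\|\,\|h_2\|_V,\qquad-\operatorname{Re}\langle Q(F,h),h\rangle\ge c\|h\|_V^2-C\|h\|^2. \tag{3.2}$$

The first bound follows from the divergence form, the identity $\xi\cdot a(z)\eta=|z|^\gamma(z\times\xi)\cdot(z\times\eta)$, and $|b*h_1|\le C\langle v\rangle^{\gamma+1}\|h_1\|$. In the second, the left side equals
$$\int(a*F)\nabla p\cdot\nabla\bar p+\int\Big(-\tfrac12v\cdot(b*F)-\tfrac14v\cdot(a*F)v+\tfrac12c*F\Big)|p|^2 .$$
Since $F$ has a positive lower bound on some ball, the same identity gives $\xi\cdot(a*F)\bar\xi\ge c\langle v\rangle^\gamma(|\xi|^2+|v\times\xi|^2)$. By (3.1), the coefficient of $|p|^2$ is at least $(1-\frac34+o(1))|v|^{\gamma+2}$. This proves (3.2).

It is classical that $-L$ is symmetric and nonnegative in $H$. By (3.2) it is self-adjoint, with form domain $V$ and compact resolvent.

**Lemma 4.** *If $f\not\equiv M$, then $e^{\lambda t}g(t)\to\varphi$ in $H$, where $\lambda>0$, $\varphi\ne0$ and $L\varphi=-\lambda\varphi$.*

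*Proof.* We use Dirichlet quotients, as in [6]. We have $g'=Lg+F$ with $F=Q(g,g)$. Lemma 3 gives $\|F\|\le Ce^{-ct}\|g\|$ for $t$ bounded away from $0$.

Start at a time where $g\ne0$. As long as $g\neq0$, the quotient $\Lambda=-\langle Lg,g\rangle/\|g\|^2$ satisfies
$$\Lambda'=-2\,\frac{\|(L+\Lambda)g\|^2+\langle(L+\Lambda)g,F\rangle}{\|g\|^2}\le\frac{\|F\|^2}{2\|g\|^2}.$$
So $\Lambda$ is bounded and $(\log\|g\|)'\ge-C$. Hence $g$ does not vanish at later times, and
$$\lambda=\sup\{\nu:\|g(t)\|=O(e^{-\nu t})\}$$
is finite. It is positive by Lemma 3.

Choose $\epsilon>0$ such that $\|F\|=O(e^{-(\lambda+2\epsilon)t})$ and $-L$ has no eigenvalue in $(\lambda,\lambda+2\epsilon]$. Duhamel's formula gives
$$g(t)=\sum_{\lambda_j\le\lambda}e^{-\lambda_jt}\varphi_j+O(e^{-(\lambda+\epsilon)t}),\qquad L\varphi_j=-\lambda_j\varphi_j ,$$
where the sum runs over distinct eigenvalues. By the definition of $\lambda$, the terms with $\lambda_j<\lambda$ vanish, and there is a nonzero term with $\lambda_j=\lambda$. ∎

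Part (ii) of the next lemma says that the radius of analyticity in the *angular* variables tends to infinity.

**Lemma 5.** *(i) The solution $f$ is jointly real-analytic on $(0,\infty)\times\mathbb R^3$.*

*(ii) For each $X>0$ there are $C,T$ such that, for $t\ge T$, $|\alpha|\le3$ and all $n,k\ge0$,*
$$\|\partial^\alpha\Omega_{i_n}\cdots\Omega_{i_1}\partial_t^kg(t)\|\le C^{k+1}k!\,n!\,X^{-n}\|g(t-1)\| .$$

*Proof.* We use Angenent's parameter trick [1], with time-dependent parameters. In the space
$$\mathcal W=L^2(0,1;V)\cap H^1(0,1;V')\subset C([0,1];H)$$
consider
$$\partial_sG=\tau Q(G,G)+(\eta(s)\cdot\nabla+\vartheta(s)\cdot\Omega)G,\qquad G(0)=G_0, \tag{3.3}$$
where $\tau\in\mathbb C$ and $\eta,\vartheta\in L^\infty(0,1;\mathbb C^3)$. By (3.2), this equation is given by a continuous polynomial map into $L^2(0,1;V')\times H$.

Suppose that $\tau>0$, that $\eta,\vartheta$ are real step functions, and that $G_0=f(t_0)$ with $t_0>0$. Since $Q$ commutes with rigid motions, (3.3) has the explicit solution $f(t_0+\tau s,E_sv)$, where $E_s$ is the rigid motion generated by $\eta,\vartheta$. By Lemma 3, this solution depends continuously in $\mathcal W$ on $\tau$ and on the values of the step functions.

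(i) Take $\vartheta=0$ and $\eta$ constant. At $\tau=\tau_0>0$, $\eta=0$, the linearization of (3.3) is invertible, by (3.2) and Lions' theorem on parabolic forms. The analytic implicit function theorem shows that $(\tau,\eta)\mapsto f(t_0+\tau,\cdot+\eta)\in H$ is analytic near $(\tau_0,0)$. Cauchy's estimates and Sobolev embedding give (i).

(ii) With $G=M+h$, equation (3.3) becomes
$$\partial_sh-Lh-\vartheta\cdot\Omega h=(\tau-1)Lh+\tau Q(h,h)+\eta\cdot\nabla(M+h).$$
The Cauchy problem for the left side has a uniformly bounded inverse for $\|\vartheta\|_\infty\le2eX$. Hence there is $\delta=\delta(X)>0$ such that the contraction principle applies in a small ball of $\mathcal W$ whenever $|\tau-1|$, $\|\eta\|_\infty$ and $\|h(0)\|$ are less than $\delta$. The solution is holomorphic in the parameters and uniformly Lipschitz in $h(0)$.

Divide $(0,\frac12)$ into $n$ equal intervals. On the $j$th, set $\vartheta=2n\zeta_je_{i_j}$ and $\eta=0$. On $(\frac12,1)$, set $\vartheta=0$ and $\eta=2\xi$. For large $t$, subtract the solutions with $h(0)=g(t-1)$ and $h(0)=0$, and evaluate at $s=1$. The result is a holomorphic $H$-valued function on
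$$|\zeta_j|<eX/n,\qquad|\xi|<\delta/2,\qquad|\tau-1|<\delta,$$
bounded by $C\|g(t-1)\|$. For real parameters near $(\zeta,\xi,\tau)=(0,0,1)$, the explicit solutions lie in the contraction ball. There the function equals
$$e^{\xi\cdot\nabla}e^{\zeta_n\Omega_{i_n}}\cdots e^{\zeta_1\Omega_{i_1}}g(t-1+\tau).$$
Cauchy's estimates and $(n/e)^n\le n!$ give (ii). ∎

## 4. Estimates for complex velocities

We use the classical maximum principle for the Lie ball [9]: a function holomorphic near $\overline{\mathbb B}_R$ attains its maximum modulus on $\overline{\mathbb B}_R$ at a point $Re^{i\theta}\omega$ with $|\theta|\le\pi/2$ and $\omega\in S^2$. For fixed $R$, write
$$|h|_\theta=\max_{\omega\in S^2}|h(Re^{i\theta}\omega)| .$$
The next lemma shows that the nonlocal coefficients have a Volterra structure in $\theta$.

**Lemma 6.** *Let $k$ be $c$ or an entry of $a$. Let $h$ be continuous, with $|h|\le Ce^{-\kappa|v|^2}$ for some $\kappa>1/4$. Then $\rho(k*h)\ge\rho(h)$. For $R<\rho(h)$ and $0\le\theta\le\pi/2$,*
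$$\sup_{\mathbb B_R}|k*h|\le C_R\Big(\|h\|+\sup_{\mathbb B_R}|h|\Big),\qquad|k*h|_\theta\le C_R\Big(\|h\|+\int_0^\theta|h|_{\theta'}\,d\theta'\Big).$$
*The constant $C_R$ is independent of $h$ and locally bounded in $R$.*

*Proof.* The kernel $k(z)$ is $(z\cdot z)^{\gamma/2}$ times a polynomial, and it is homogeneous of some degree $q>0$. For real $|v|<R$, the substitution $w=v+\tau(y-v)$ gives
$$k*h(v)=\int_{|w|>R}k(v-w)h(w)\,dw+\int_{|y|=R}\int_0^1\tau^{q+2}k(v-y)\,h(v+\tau(y-v))\,\frac{(y-v)\cdot y}R\,d\tau\,dS(y).$$
The definition of $\mathbb B_R$ shows that $(z-w)\cdot(z-w)\ne0$ for $z\in\mathbb B_R$ and real $|w|\ge R$. Since $\mathbb B_R$ is convex, the formula extends holomorphically to $v\in\mathbb B_R$. It also gives the first bound.

For the second bound, fix $\omega$ and write, for real $r>0$,
$$k*h(r\omega)=\int_{S^2}\int_0^\infty k(r\omega-s\omega')h(s\omega')s^2\,ds\,d\omega' .$$
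Let $\omega\cdot\omega'=\cos\beta$ with $0<\beta<\pi$. The branch points of the inner integrand are $s=re^{\pm i\beta}$. We continue the inner integral to the sector $0<|r|<\rho(h)$, $0\le\theta=\arg r<\pi$.

For $\theta<\beta$, the contour need not move. For $\theta\ge\beta$, we push it ahead of the branch point $re^{-i\beta}$, within the disc $|s|<\rho(h)$. The other branch point has argument $\theta+\beta\in(\theta-\beta,2\pi)$, so it causes no obstruction. The deformed contour can be collapsed onto the positive axis together with the arc
$$\{|r|e^{i\theta'}:0\le\theta'\le\theta-\beta\},$$
traversed twice. Every determination of the kernel is bounded by $C(|r|+|s|)^q$. So for $|r|=R$ the continued integral is bounded by
$$C\int_0^\infty(R+s)^q|h(s\omega')|s^2\,ds+C_R\int_0^\theta|h|_{\theta'}\,d\theta' .$$
Its integral over $\omega'$ is holomorphic in the open sector and continuous up to the positive real segment. It therefore equals $k*h(r\omega)$, and the second bound follows. ∎

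With $v=r\omega$, write
$$a*M=A(r)\,\omega\otimes\omega+B(r)(I-\omega\otimes\omega),\qquad-c*M=\Gamma(r).$$
The functions $A,B,\Gamma$ are even and entire, and $A>0$ on $\mathbb R$. With $D=v\cdot\nabla$,
$$Q(M,h)=\frac A{r^2}(D^2-D)h+\frac B{r^2}\Big(2D+\sum_i\Omega_i^2\Big)h+\Gamma h. \tag{4.1}$$

**Proposition 7.** *Suppose $A$ has no zero on the circle $|r|=R$. There are $C,T$ such that*
$$t\ge T\ \text{ and }\ \rho(f(t))>R\quad\Longrightarrow\quad\sup_{\mathbb B_R}|g(t)|\le C\|g(t-1)\| .$$

*Proof.* We treat $\theta$ as the evolution variable and use majorants of Cauchy–Kovalevskaya type. Fix a large $t$ with $\rho(f(t))>R$. All functions are evaluated at this time. Let $\mathcal Z_m$ be the set of operators $Z=\Omega_{i_1}\cdots\Omega_{i_n}\partial_t^k$ with $n+2k=m$.

**Step 1: a crude bound, with constants depending on $t$.** Put $f_k=\partial_t^kf$. Then
$$f_{k+1}=\sum_j\binom kjQ(f_j,f_{k-j}),$$
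so $\rho(f_k)\ge\rho(f)$ by Lemma 6. Also $\|f_k\|\le C^{k+1}k!$ by Lemma 5.

Choose $R<R'<\min(\rho(f),R+1)$ and set
$$\beta_k=(k!)^{-2}\sup_{R\le s<R'}(R'-s)^{2k}\Big(\|f_k\|+\sup_{\mathbb B_s}|f_k|\Big).$$
Lemma 6 and Cauchy's estimate with gap $(R'-s)/(k+2)$ give
$$\beta_{k+1}\le C^{k+2}+C\sum_j\binom kj^{-1}\beta_j\beta_{k-j}.$$
Since $\sum_j\binom kj^{-1}\le3$, the sequence $\beta_k$ grows at most geometrically. Cauchy's estimates for the vector fields now give
$$\sup_{\mathbb B_R}|D^jZg|\le C^{m+1}m!\qquad(Z\in\mathcal Z_m,\ j\le2). \tag{4.2}$$

**Step 2: differential inequalities, with constants independent of $t$.** Define
$$e_m(\theta)=\max\{|Zg|_\theta,\ |DZg|_\theta,\ |\tilde Zg|_\theta:\ Z\in\mathcal Z_m,\ \tilde Z\in\mathcal Z_{m+1}\},$$
$$d_m(\theta)=\max_{Z\in\mathcal Z_m}|D^2Zg|_\theta,\qquad\varepsilon_m(\theta)=e_m(\theta)+\int_0^\theta e_m+\max_{Z\in\mathcal Z_m}\|Zg\| .$$
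These are Lipschitz functions on $[0,\pi/2]$. By (4.2) and Lemma 5, there is $C_*=C_*(t)$ such that
$$\varepsilon_m+d_m\le C_*^{m+1}m!\,. \tag{4.3}$$
Since $\partial_\theta=iD$ and $D$ commutes with $\Omega$, almost everywhere
$$\varepsilon_m'\le2\varepsilon_m+\varepsilon_{m+1}+d_m. \tag{4.4}$$

The operators $\Omega_i$ and $\partial_t$ annihilate $M$ and obey the Leibniz rule with respect to $Q$. Thus, for $Z\in\mathcal Z_m$,
$$Q(M,Zg)=\partial_tZg-Q(Zg,M)-\sum Q(Z'g,Z''g),$$
where at most $\binom mj$ terms have $Z'\in\mathcal Z_j$ and $Z''\in\mathcal Z_{m-j}$. We have
$$|\partial_tZg|_\theta+|\Omega_i\Omega_jZg|_\theta\le2\varepsilon_{m+1},\qquad|a*Zg|_\theta+|c*Zg|_\theta\le C\varepsilon_m,$$
$$|\nabla^2Zg|_\theta\le C(d_m+\varepsilon_m+\varepsilon_{m+1}).$$
The first bound holds by definition, the second by Lemma 6, and the third because $\nabla=r^{-2}(vD-v\times\Omega)$. Since $A\ne0$ on $|r|=R$, we can solve (4.1) for $D^2Zg$. This gives
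$$d_m\le C_0(\varepsilon_m+\varepsilon_{m+1})+C_0\sum_{j=0}^m\binom mj\varepsilon_j\,(d_{m-j}+\varepsilon_{m-j}+\varepsilon_{m-j+1}), \tag{4.5}$$
where $C_0$ depends only on $R$ and $\gamma$.

**Step 3: summation.** Put $K=2C_0+2$. Suppose that nonnegative weights $w_m$ on an interval $[\theta_0,\theta_1]$ satisfy
$$w_m'=-Kw_{m-1}\quad(w_{-1}=0),\qquad\binom mjw_m\le w_jw_{m-j}, \tag{4.6}$$
and that the series
$$S=\sum w_m\varepsilon_m,\qquad S_+=\sum w_m\varepsilon_{m+1},\qquad S_d=\sum w_md_m$$
converge uniformly. By (4.5),
$$S_d\le C_0(S+S_+)+C_0S(S_d+S+S_+).$$
While $C_0S\le\frac12$, this gives $S_d\le(2C_0+1)(S+S_+)$. By (4.4),
$$S'\le-KS_++2S+S_++S_d\le(K+1)S .$$
Therefore
$$S(\theta)\le e^{(K+1)(\theta-\theta_0)}S(\theta_0),\quad\text{provided the right side is less than }1/(2C_0). \tag{4.7}$$

We want to take $w_m=X(\theta)^m/m!$ with $X(\theta)=K(\frac\pi2-\theta)$. Call the corresponding sum $S^\infty$. It is not yet known to be finite for $\theta>0$, so we approximate the weights. On an interval with $K(\theta_1-\theta_0)\le1/(2C_*)$, let
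$$w_m^N(\theta)=\frac1{m!}\sum_{j\le\min(m,N)}\binom mjX(\theta_1)^j\big(K(\theta_1-\theta)\big)^{m-j}.$$
The first condition in (4.6) is immediate. For the second, note that $m!\,w_m^N$ is a weighted count of words of length $m$ in two letters, with at most $N$ occurrences of the first letter. Cutting such a word in two produces two such words.

For each $N$ the three series converge uniformly, by (4.3). Also $w_m^N\uparrow X(\theta)^m/m!$ as $N\to\infty$. Hence (4.7) holds for $S^\infty$ on each such interval. By iteration it holds on $[0,\pi/2]$, and the resulting estimate does not involve $C_*$.

Finally, apply Lemma 5(ii) with $X=K\pi$. Sobolev embedding and the bound $C^kk!\le C'(2k)!(K\pi)^{-2k}$ give
$$\varepsilon_m(0)\le C(m+1)!\,(K\pi)^{-m}\|g(t-1)\| .$$
So $S^\infty(0)\le C\|g(t-1)\|$, which tends to $0$ as $t\to\infty$. For large $t$, (4.7) gives
$$|g|_\theta\le S^\infty(\theta)\le C\|g(t-1)\|,\qquad 0\le\theta\le\pi/2 .$$
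Negative $\theta$ follows by complex conjugation. The maximum principle finishes the proof. ∎

## 5. No decaying eigenfunction is entire

**Proposition 8.** *If $0\ne\varphi\in V$ and $L\varphi=-\lambda\varphi$ with $\lambda\ne0$, then $\rho(\varphi)<\infty$.*

Suppose that an entire eigenfunction exists. We shall find one that is $M$ times a polynomial, and then show that this is impossible. Below, $N$ denotes an exponent that may increase from line to line. We write $M(r)$ for the radial profile of $M$.

### Reduction to one variable

The entire elements of the eigenspace form a nonzero finite-dimensional representation of $SO(3)$. Passing to an irreducible subrepresentation, we may assume that $\varphi=U(r)Y(\omega)$, where $Y$ is a real spherical harmonic of degree $\ell$. The function $U$ is entire, has parity $(-1)^\ell$, and is $O(r^\ell)$ at $0$. We may take it real on $\mathbb R$. Since $\varphi\in V$,
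$$e^{r^2/4}U\in H^1(1,\infty). \tag{5.1}$$

Define operators $J_i$, which depend on $\ell$, by
$$\omega\cdot(a*\varphi)\omega=J_1[U]\,Y,\qquad\operatorname{tr}(a*\varphi)=J_2[U]\,Y,\qquad-c*\varphi=J_3[U]\,Y .$$
With $\ell=0$, they give $J_1[M]=A$, $J_2[M]=A+2B$ and $J_3[M]=\Gamma$. The eigenvalue equation is
$$AU''+B\Big(\frac{2U'}r-\frac{\ell(\ell+1)}{r^2}U\Big)+(\Gamma+\lambda)U+M\,(r^2J_1-J_2+J_3)[U]=0. \tag{5.2}$$
Put $u=U/M$. Since $Q(M,M)=0$, equation (5.2) is equivalent to
$$Au''+\Big(\frac{2B}r-2rA\Big)u'+\Big(\lambda-\frac{\ell(\ell+1)B}{r^2}\Big)u+(r^2J_1-J_2+J_3)[U]=0. \tag{5.3}$$

We claim that, for $r>0$,
$$J_i[U](r)=\int_{\mathbb R}|r-s|^{q_i}k_i(s/r)U(s)\,ds,\qquad q_1=q_2=\gamma+4,\quad q_3=\gamma+2. \tag{5.4}$$
Here each $k_i$ is a Laurent polynomial with a pole of order at most $\ell$ at $0$, and
$$k_1(1)=\frac{4\pi}{(\gamma+2)(\gamma+4)},\qquad k_3(1)=-(\gamma+3)(\gamma+4)k_1(1). \tag{5.5}$$

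To see this, let $s=|w|$, $\varrho=|v-w|$ and $\zeta=(r^2+s^2-\varrho^2)/(2rs)$. The kernels of $J_1,J_2,J_3$ are
$$\mathcal K_1=\varrho^\gamma s^2(1-\zeta^2),\qquad\mathcal K_2=2\varrho^{\gamma+2},\qquad\mathcal K_3=2(\gamma+3)\varrho^\gamma .$$
Let $P_\ell$ be the Legendre polynomial. The Funk–Hecke formula gives
$$J_i[U]=\frac{2\pi}r\int_0^\infty sU(s)\int_{|r-s|}^{r+s}\mathcal K_iP_\ell(\zeta)\,\varrho\,d\varrho\,ds=-\frac{2\pi}r\int_{\mathbb R}sU(s)\int_0^{|r-s|}\mathcal K_iP_\ell(\zeta)\,\varrho\,d\varrho\,ds .$$
The second equality uses the substitution $s\mapsto-s$ and the parities of $U$ and $P_\ell$. Now set $\varrho=\tau|r-s|$, so that $\zeta=1+(1-\tau^2)(r-s)^2/(2rs)$. This gives (5.4), with
$$k_1(1)=2\pi\int_0^1\tau^{\gamma+1}(1-\tau^2)\,d\tau,\qquad k_3(1)=-4\pi(\gamma+3)\int_0^1\tau^{\gamma+1}d\tau ,$$
and (5.5) follows.

Split (5.4) at $s=r$ and move $r$ into the first quadrant. For any real $x$, with principal branches, the continuation of $J_i[U]$ is
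$$\int_{-\infty}^x(r-s)^{q_i}k_iU\,ds+\int_x^\infty(s-r)^{q_i}k_iU\,ds+(1-e^{-i\pi\gamma})\int_x^r(r-s)^{q_i}k_iU\,ds .$$
We use either $x=0$ with a straight path, or $x=|r|$ with a circular path. In both cases, for $|r|\ge1$,
$$J_i[U](r)=(1-e^{-i\pi\gamma})\int_x^r(r-s)^{q_i}k_i(s/r)U(s)\,ds+O(|r|^N). \tag{5.6}$$
Note that $1-e^{-i\pi\gamma}\ne0$.

We also need the asymptotics of $A,B,\Gamma$. If $W$ is a standard Gaussian vector in $\mathbb R^n$, then $\mathbb E|re_1-W|^p$ is a constant multiple of ${}_1F_1(-\frac p2;\frac n2;-\frac{r^2}2)$. The functions $A/2$, $(A+2B)/2$ and $\Gamma/(2\gamma+6)$ are these expectations for $(p,n)=(\gamma,5)$, $(\gamma+2,3)$ and $(\gamma,3)$ respectively. For $A$, the weight $|\omega\times w|^2$ accounts for the two extra dimensions.

The standard expansion of ${}_1F_1$ [12, (13.7.2)] gives, uniformly as $r\to\infty$ in the closed first quadrant,
$$\begin{aligned}A&=2r^\gamma(1+O(r^{-2}))+c_\gamma r^{-\gamma-5}M(r)(1+O(r^{-2})),\qquad c_\gamma\ne0,\\B&=r^{\gamma+2}(1+O(r^{-2}))+O(r^{-\gamma-5}M(r)),\\ \Gamma&=O(r^\gamma)+O(r^{-\gamma-3}M(r)).\end{aligned} \tag{5.7}$$

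### Step 1. The bound $|U(r)|\le Ce^{C|r|^2}$ holds on $\mathbb C$

Consider the ratio of the second term of $A$ to the first, on the arc $r=Re^{i\theta}$, $0\le\theta\le\pi/2$. Where its modulus lies in $[\frac12,2]$, we have $R^2\cos2\theta=O(\log R)$. Its argument there is $\text{const}-R^2/2+o(1)$. Choose radii $R=R_n$ with $R_n^2=4\pi n+\text{const}$, so that this argument is $o(1)$ modulo $2\pi$. On these arcs $|A|\ge c(R^\gamma+R^{-\gamma-5}|M|)$, and hence
$$|B|+|\Gamma|+1\le CR^2|A|,\qquad|M|\le CR^{\gamma+5}|A| .$$

Let $x$ denote arclength from the point $R$. For $K\ge1$, let $\Xi$ be the maximum of $e^{-KRx}(|U|+|U'|/R)$ on the arc. By (5.2) and (5.6),
$$|U''|\le CR^N+C\,\Xi\,e^{KRx}\Big(R^2+\int_0^\infty\big(R^{\gamma+7}y^{\gamma+4}+R^{\gamma+5}y^{\gamma+2}\big)e^{-KRy}dy\Big)\le CR^N+CR^2\,\Xi\,e^{KRx},$$
with $C$ independent of $K$.

On the real axis, (5.1) and (5.2) give $U'\in L^2$ and $|U''|\le Cr^N(1+|U'|)$ for $r\ge1$. So $|U(R)|+|U'(R)|\le CR^N$. Integrating along the arc, we get $\Xi\le CR^N+C\Xi/K$. For large $K$, this gives $|U|\le e^{CR^2}$ on the arc. Symmetry extends the bound to the whole circle $|r|=R_n$, and the maximum principle proves the claim.

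### Step 2. The function $u$ is polynomially bounded on a ray $\arg r=\theta_0>0$

For large $C_1$, the function $Ue^{r^2/4+iC_1r^2}$ is bounded on the rays $\arg r=0$ and $\arg r=\pi/4$. By Phragmén–Lindelöf it is bounded between them. Choose $\theta_0>0$ small, with $\cos2\theta_0>0.9$. Using also Cauchy's estimate, we have on the ray $\arg r=\theta_0$
$$|U|\le Ce^{-|r|^2/8},\qquad|u'|\le Ce^{|r|^2/3}. \tag{5.8}$$
By (5.6), the functions $J_i[U]$ are polynomially bounded on this ray. So (5.3) and (5.7) give
$$u''=(r+O(1/r))u'+O(W),\qquad\text{where }W=(|u|^2+x^{2N})^{1/2},\quad x=|r| .$$

Let $\Theta=x|u'|/W$ and fix $K$ large. For large $x$,
$$\frac d{dx}\log|u'|\ge0.8\,x\quad\text{where }\Theta\ge K,\qquad\qquad\frac d{dx}\log W\le\frac{K+N}x\quad\text{where }\Theta\le K .$$
Thus, for large $x$, $\Theta$ is strictly increasing at every point where $\Theta=K$. If $\Theta\ge K$ at one large $x$, then this inequality persists and $|u'|\ge ce^{0.4x^2}$, contradicting (5.8). Hence $\Theta<K$ for all large $x$, and $W$ grows at most polynomially.

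### Step 3. The bound $|u(iy)|\le Ce^{Ky}$ holds for $y\ge0$

Put $\mu(y)=e^{y^2/2}$, $p(y)=u(iy)$ and $P=\mu p$. Let
$$p^*(y)=1+\max_{[0,y]}(|p|+|p'|),\qquad S[h](y)=\int_0^y(y-s)^{\gamma+4}h(s)\,ds,\qquad\psi=y^{-\gamma-5}\mu .$$
All estimates in this step are for large $y$.

We apply (5.6) with $x=0$, using $\int_0^y(y-s)^q\mu(s)\,ds\asymp y^{-q-1}\mu(y)$. For $s\ge y/2$, we have $k_i(s/y)=k_i(1)+O((y-s)/y)$. The range $s\le y/2$ contributes $O(y^N\mu(y/2)p^*)$, which is negligible. By (5.5),
$$J_1[U](iy)=c_0S[P]+O(y^{-2}\psi p^*),\qquad J_2[U](iy)=O(\psi p^*),\qquad J_3[U](iy)=c_0S[P]''+O(\psi p^*),$$
where $c_0=M(0)(1-e^{-i\pi\gamma})\,i^{\gamma+5}k_1(1)\ne0$. The constant $c_0$ does not depend on $\ell$. The same computation applied to $M$ therefore gives
$$A(iy)=c_0S[\mu]+O(y^{-2}\psi),\qquad B(iy)=O(\psi),\qquad\Gamma(iy)=c_0S[\mu]''+O(\psi).$$

Inserting these in (5.2) first gives $P''=O(y^2\mu p^*)$. Using this bound and $y^2\mu=\mu''-\mu$, we then get
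$$S[\mu]P''-S[\mu]''P+\mu''S[P]-\mu S[P]''=O(\psi\mu p^*).$$
The left side is the derivative of
$$\Phi=S[\mu]P'-S[\mu]'P+\mu'S[P]-\mu S[P]' .$$
Since $p^*$ is nondecreasing, integration gives $\Phi=O(y^{-1}\psi\mu p^*)$. On the other hand, the identity $S[h]'=S[h']+h(0)y^{\gamma+4}$ gives
$$\frac{\Phi(y)}{\mu(y)}=\int_0^y(y-s)^{\gamma+4}\mu(s)\Big[p'(y)-p'(s)+(y-s)\big(p(y)+p(s)\big)\Big]ds+O(y^{\gamma+4}p^*).$$

Let $\nu_y$ be the probability measure on $[0,y]$ with density proportional to $(y-s)^{\gamma+4}\mu(s)$. It satisfies $\int(y-s)\,d\nu_y\le C/y$ and $\nu_y([0,y-1/y])\ge c_2>0$. Consequently
$$\Big|p'(y)-\int p'\,d\nu_y\Big|\le\frac{C_2\,p^*(y)}y. \tag{5.9}$$

Take $K>\max(1,3C_2/c_2)$, and suppose that $e^{-Ky}|p'(y)|$ is unbounded. Then there are arbitrarily large $y$ such that
$$|p'(s)|\le e^{-K(y-s)}|p'(y)|\quad(0\le s\le y),\qquad|p'(y)|\ge1+|p(0)| .$$
At these points $p^*(y)\le3|p'(y)|$, so (5.9) gives $c_2(1-e^{-K/y})\le3C_2/y$. This is false for large $y$. Hence $p'$ and $p$ are $O(e^{Ky})$.

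### Step 4. The function $u$ is a polynomial

By Step 1, $u$ has order at most $2$. The sector $\theta_0\le\arg r\le\pi/2$ has opening less than $\pi/2$. By Steps 2 and 3, the function $u(r)e^{iKr}(1+r)^{-N}$ is bounded on its sides, and hence inside it by Phragmén–Lindelöf.

By symmetry, $u$ has exponential type in the sector $\theta_0\le\arg r\le\pi-\theta_0$. This sector has opening less than $\pi$, and $u$ is polynomially bounded on its sides. So $u$ is polynomially bounded inside it. The same conclusion holds in $|\arg r|\le\theta_0$, which has opening less than $\pi/2$. By parity and Liouville's theorem, $u$ is a polynomial.

### Step 5. Contradiction

Let $r\to+\infty$ in (5.4). The range $|s|>r/2$ is negligible. On the remaining range, expand $(1-s/r)^{q_i}k_i(s/r)$ in powers of $s/r$. The moments $\int_{\mathbb R}s^jU\,ds$, $j\ge-\ell$, vanish unless $j\equiv\ell\pmod2$. So $J_i[U]$ has a complete asymptotic expansion in powers of $r$ with exponents in $\gamma+\ell+2\mathbb Z$. In the same way, $A$ and $B$ have expansions with exponents in $\gamma+2\mathbb Z$.

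Every term of (5.3) other than $\lambda u$ therefore has an expansion with exponents in $\gamma+\ell+2\mathbb Z$. But $\lambda u$ is a nonzero polynomial with exponents in $\ell+2\mathbb Z$. Since $\gamma\notin2\mathbb Z$, this is impossible. Proposition 8 is proved. ∎

## 6. Proof of Theorem 2

Lemma 4 provides $\lambda$ and $\varphi$, and Proposition 8 gives $\rho(\varphi)<\infty$. The positive lower bound on $\rho(f(t))$ follows from (2.2).

Let $0<R<\limsup_{t\to\infty}\rho(f(t))$, and assume that $A$ has no zero on $|r|=R$. This assumption excludes only a discrete set of radii. Choose $t_n\to\infty$ with $\rho(f(t_n))>R$. By Proposition 7 and Lemma 4,
$$\sup_{\mathbb B_R}|e^{\lambda t_n}g(t_n)|\le Ce^{\lambda t_n}\|g(t_n-1)\|\le C .$$
By Montel's theorem, a subsequence of $e^{\lambda t_n}g(t_n)$ converges locally uniformly to a holomorphic function on $\mathbb B_R$. On the real ball this limit is $\varphi$. Hence $\rho(\varphi)\ge R$, and therefore
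$$\limsup_{t\to\infty}\rho(f(t))\le\rho(\varphi).$$
In particular, the set $E=\{t>0:f(t)\text{ is entire}\}$ is bounded.

It remains to show that $E$ is polar. Let $I\subset(0,\infty)$ be a compact interval containing a point $t_1\notin E$. By Lemma 5(i), $f$ extends to a bounded holomorphic function on the product of a connected complex neighbourhood $\mathcal O$ of $I$ and a polydisc about $v=0$. The functions
$$\phi_n(t)=\frac1n\log\max_{|\alpha|=n}\frac{|\partial_v^\alpha f(t,0)|}{\alpha!}$$
are subharmonic (or identically $-\infty$) on $\mathcal O$, and are uniformly bounded above. Let $\phi=\limsup_n\phi_n$. Since $f(t)$ is real-analytic on $\mathbb R^3$,
$$E\cap I=\{t\in I:\phi(t)=-\infty\}.$$

By the Brelot–Cartan theorem [13, §3.4], the upper semicontinuous regularization $\phi^*$ is subharmonic or identically $-\infty$, and $\phi=\phi^*$ outside a polar set. Since $\phi^*(t_1)\ge\phi(t_1)>-\infty$, the set $\{\phi^*=-\infty\}$ is polar. Hence the Borel set $E\cap I$ is polar. Exhausting $(0,\infty)$ by countably many such intervals shows that $E$ is polar.

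This proves Theorem 2, and with it Theorem 1(b). ∎

## References

1. S. Angenent, *Nonlinear analytic semiflows*, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990).
2. K. Carrapatoso, *Exponential convergence to equilibrium for the homogeneous Landau equation with hard potentials*, Bull. Sci. Math. 139 (2015); arXiv:1308.3889.
3. H. Chen, W.-X. Li, C.-J. Xu, *Propagation of Gevrey regularity for solutions of Landau equations*, Kinet. Relat. Models 1 (2008); arXiv:0911.4281.
4. H. Chen, W.-X. Li, C.-J. Xu, *Analytic smoothness effect of solutions for spatially homogeneous Landau equation*, J. Differential Equations 248 (2010), 77–94; arXiv:0910.1291.
5. L. Desvillettes, C. Villani, *On the spatially homogeneous Landau equation for hard potentials. Part I*, Comm. Partial Differential Equations 25 (2000).
6. C. Foias, J.-C. Saut, *Asymptotic behavior, as $t\to+\infty$, of solutions of Navier–Stokes equations and nonlinear spectral manifolds*, Indiana Univ. Math. J. 33 (1984).
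7. N. Fournier, D. Heydecker, *Stability, well-posedness and regularity of the homogeneous Landau equation for hard potentials*, Ann. Inst. H. Poincaré C 38 (2021); arXiv:2009.12940.
8. Y. Guo, *The Landau equation in a periodic box*, Comm. Math. Phys. 231 (2002).
9. L. K. Hua, *Harmonic Analysis of Functions of Several Complex Variables in the Classical Domains*, AMS, 1963.
10. H.-G. Li, C.-J. Xu, *Analytic Gelfand–Shilov smoothing effect of the spatially homogeneous Landau equation*, arXiv:2205.10482.
11. Y. Morimoto, C.-J. Xu, *Ultra-analytic effect of Cauchy problem for a class of kinetic equations*, J. Differential Equations 247 (2009), 596–617; arXiv:0903.3703.
12. *NIST Digital Library of Mathematical Functions*, Chapter 13.
13. T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.
14. C.-J. Xu, Y. Xu, *Analytic smoothing effect of the time variable for the spatially homogeneous Landau equation*, arXiv:2206.02441.
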